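\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{priorwork*}{Prior Work}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\UEOPL}{\mathsf{UEOPL}}
\newcommand{\Valid}{\mathtt{Valid}}
\newcommand{\Next}{\mathtt{Next}}

\title{On the Simulation of Structural Equation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far solving structural equations and running a simulation can stand in for one another in the presence of feedback. Our main result is that evaluating a counterfactual in a model with a unique solution under every intervention is polynomial-time equivalent to finding the end of an exponentially long verifiable computation. The associated total search problem is $\UEOPL$-complete. Here mechanisms are given by circuits and ranges are listed explicitly. Under cryptographic assumptions, then, no efficient program simulates these models. Unconditionally, a deterministic program that calls the mechanisms as black boxes can do little better than exhaustive search. Both results rest on a representation theorem: a deterministic, halting simulation model arises from a uniquely solvable system of equations by merging values if and only if it satisfies Cautious Monotonicity. With $n$ variables, merging $2n+1$ values into one suffices, and linearly many are necessary.
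\end{abstract}

\section{Introduction and Motivation}

There are three well-developed accounts of what makes a subjunctive conditional true. On the first, the consequent holds in the most normal world where the antecedent holds \cite{Stalnaker}. On the second, it holds in the solutions of a structural equation model (SEM) after the antecedent has been imposed \cite{Pearl}. On the third, due to Ibeling and Icard \cite{II18}, it holds at the end of a program run during which the antecedent is held fixed. Each account has a known axiomatization, and the three logics differ.

For recursive SEMs the difference between equations and programs is slight, since one can evaluate the equations in causal order. Feedback changes this. The standard way to accommodate it is to allow cycles while requiring a unique solution under every intervention. These are the causal models of Galles and Pearl \cite{GP}, the class $\mathcal{T}_{\mathrm{uniq}}$ of Halpern \cite{Halpern00}, and, once noise is added, the simple models of Bongers et al.\ \cite{Bongers}. Such a model settles every counterfactual, but it comes with no procedure for finding the answers.

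Two questions arise for anyone who wants to reason with conditionals by simulation. First, when does the behavior of a program admit an explanation by structural equations, perhaps at a finer level of description than the one we observe? Second, can a well-posed system of equations always be run as an efficient program? There is some reason for hope on the second question. Unique solvability under \emph{every} intervention is a strong requirement, and it lets us assemble a solution from the solutions of smaller systems.

We answer both questions. (1) We characterize the simulation models that are obtained from SEMs by merging values, find the optimal amount of merging up to a constant factor, and axiomatize the resulting logic (Thm.~\ref{thm:rep}). (2) We show that deterministic black-box simulation of uniquely solvable SEMs requires nearly exhaustive search (Thm.~\ref{thm:query}). (3) We prove that solving them is complete for the class $\UEOPL$ when the code of the mechanisms is available (Thm.~\ref{thm:main}). We begin with an informal account of why a question about axioms bears on a question about running time.

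\section{Conditional Logics}\label{sec:logics}

Write $[\alpha]\varphi$ for `$\varphi$ would hold if $\alpha$ were imposed.' Two principles separate uniquely solvable SEMs from deterministic, halting programs \cite{GP,Halpern00,II18}. \emph{Cautious Monotonicity}, also called Composition, says that imposing something that would have happened anyway changes nothing. \emph{Reversibility} says that if $A$ and $B$ are literals on distinct variables, then $[\alpha\wedge A]B$ and $[\alpha\wedge B]A$ together yield $[\alpha]A$. Normality orderings validate the first principle but not the second; see \cite{Halpern13}.

\begin{example}\label{ex:meeting}
A program simulates whether two colleagues attend a meeting ($A$ and $B$). Left alone, neither attends. If one is made to attend, the other comes along unless prevented. This program is cautiously monotonic. Yet it satisfies $[A]B$, $[B]A$ and $[\top]\neg A$. The only candidate equations are $A=B$ and $B=A$, and they have a second solution that the program never produces.
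\end{example}

It is tempting to conclude that the program embodies a kind of causation that equations cannot express. We show that the obstacle lies only in the choice of values. If there are several ways to attend and several ways to stay home, then some uniquely solvable SEM has exactly the behavior in Example~\ref{ex:meeting}, whichever way an intervention is carried out. The same holds for every cautiously monotonic program that is deterministic and halts.

The construction is efficient in a stronger sense than one might expect. The new equations never have to \emph{compute} the outcome of an intervention. They only have to \emph{check} a proposed outcome. So to build a system of equations that is hard to solve, it is enough to build a cautiously monotonic conditional theory whose outcomes are easy to check and hard to find. We obtain one from any verifiable computation, using an error-correcting code.

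\begin{priorwork*}
Ibeling and Icard match programs with SEMs in the absence of feedback \cite{II19}. Closest to our Thm.~\ref{thm:rep} is their theorem that every potential-outcome model is an abstraction of one representable by an SEM \cite{II23}. There the finer model needs to agree only under selected interventions. We require agreement under all of them, and we need bounds on the size and computational cost of the finer model. Merging values is one of the basic operations of causal abstraction \cite{BH,Geiger}. Our outcome maps are generalized SEMs in the sense of Peters and Halpern \cite{PH}.

Fearnley, Gordon, Mehta and Savani introduced $\UEOPL$ and proved that a discrete contraction problem is complete for it \cite{FGMS}. Like theirs, our reduction stores one checkpoint for each binary digit of a clock, an idea that goes back to Bennett \cite{Bennett}. Their problem has exponentially large ranges and demands uniqueness only when coordinates are fixed in one prescribed order. We have small ranges and must survive every intervention. Our upper bound follows the argument of Harsha, Mitropolsky and Rosen for downward self-reducible problems \cite{HMR}. Baumeler and Wolf show that circuits with a unique fixed point, with no condition on interventions, capture $\mathsf{UP}\cap\mathsf{coUP}$ \cite{BW}.

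With binary variables, a uniquely solvable SEM is the same thing as a unique sink orientation of the cube \cite{SW}: direct each edge toward the value that the corresponding mechanism selects. For that special case Balig\'acs, Disser and Mosis recently proved a query lower bound of $n^{\Omega(\log n)}$ \cite{BDM}. Their construction, like ours, selects the first of several hidden blocks of variables that is close to a hidden pattern. Our results use larger ranges and do not settle the binary case.
\end{priorwork*}

\section{Syntax}

Fix variables $X_1,\dots,X_n$ with finite nonempty ranges $D_1,\dots,D_n$. An \emph{intervention} $\alpha$ assigns a value $\alpha_i\in D_i$ to each $i$ in a set $\dom\alpha\subseteq\{1,\dots,n\}$. We identify it with the conjunction of the literals $X_i=\alpha_i$, and write $\top$ for the empty intervention. A \emph{world} is an intervention that assigns every variable. We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$, and $x_{-i}$ for the world $x$ with its $i$th literal deleted.

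The language $\mathcal{L}_n$ consists of the Boolean combinations of conditionals $[\alpha]\varphi$, where $\varphi$ is a Boolean combination of literals. As usual, $\langle\alpha\rangle\varphi$ stands for $\neg[\alpha]\neg\varphi$. For binary ranges this is the conditional fragment of the language of \cite{II18}, restricted to $n$ atoms.

\section{Semantics}

All three accounts interpret $\mathcal{L}_n$ through an object of the following kind.

\begin{definition}[Outcome map]
An \emph{outcome map} $F$ assigns to each intervention $\alpha$ a set $F(\alpha)$ of worlds extending $\alpha$. It satisfies $[\alpha]\varphi$ if every world in $F(\alpha)$ satisfies $\varphi$. We call $F$
\begin{itemize}[nosep]
\item \emph{cautious} if $x\in F(\alpha)$ and $\alpha\sqsubseteq\beta\sqsubseteq x$ imply $x\in F(\beta)$;
\item \emph{functional} if $|F(\alpha)|=1$ whenever $\alpha$ leaves at most one variable free;
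\item \emph{deterministic} if $|F(\alpha)|=1$ for all $\alpha$, in which case we identify $F(\alpha)$ with its element.
\end{itemize}
\end{definition}

For a \emph{simulation model}, $F(\alpha)$ collects the final values of $X_1,\dots,X_n$ over all halting runs of a program in which the variables of $\alpha$ are set as specified and later writes to them are ignored. The program may use further variables as workspace. Every outcome map arises in this way, because a program can discover $\alpha$ by trying to change each variable \cite{II18}.

For an \emph{ordering model}, given by a linear normality ordering of the worlds, $F(\alpha)$ is the most normal world extending $\alpha$. This map is deterministic and cautious.

A \emph{structural equation model} $\M$ consists of mechanisms $f_i:\prod_{j\ne i}D_j\to D_i$, with any exogenous context held fixed. A world $x$ satisfies the $i$th equation if $x_i=f_i(x_{-i})$. It is a \emph{solution under $\alpha$} if it extends $\alpha$ and satisfies the $i$th equation for every $i\notin\dom\alpha$. We write $F_{\M}(\alpha)$ for the set of these solutions, and call $\M$ \emph{uniquely solvable} if $F_{\M}$ is deterministic.

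\begin{definition}[Refinement]
Let $\M$ be an SEM with ranges $D_i\times\{1,\dots,\kappa\}$. Call the second component of a value its \emph{tag}, and let $\pi$ erase the tags from worlds and interventions. Then $\M$ \emph{refines $F$ with $\kappa$ tags} if, for every tagged intervention $\alpha$, the map $\pi$ is a bijection from $F_{\M}(\alpha)$ onto $F(\pi\alpha)$.
\end{definition}

An experimenter who can neither see nor control the tags cannot tell $\M$ from $F$. Note that a refinement of a deterministic map is uniquely solvable. Two limits on refinement are easy to establish.

\begin{proposition}\label{prop:nec}
If an SEM refines $F$, then $F$ is cautious and functional.
\end{proposition}
\begin{proof}
An SEM has exactly one solution when at most one variable is free, so $F$ is functional. Let $x\in F(\alpha)$ and $\alpha\sqsubseteq\beta\sqsubseteq x$. Tag $\alpha$ arbitrarily, and take a solution $y$ under the tagged intervention with $\pi y=x$. Then $y$ is also a solution under its own restriction to $\dom\beta$. Hence $x\in F(\beta)$.
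\end{proof}

\begin{proposition}\label{prop:tags}
Some ordering model on $n$ binary variables has no refinement with fewer than $n/(2\ln 2)$ tags.
\end{proposition}
\begin{proof}
Let every world with an even number of ones be more normal than every world with an odd number. Suppose $\M$ refines this model with $\kappa$ tags. If $x$ is odd then $F(x_{-i})\neq x$ for all $i$. So at least half of the tagged worlds violate every equation.

On the other hand, $\M$ is uniquely solvable. For any set $J$ of variables, each assignment outside $J$ therefore extends to exactly one world satisfying the equations in $J$. Thus a uniformly random tagged world satisfies the $n$ equations independently, each with probability $1/(2\kappa)$. It follows that $\frac12\le(1-\frac1{2\kappa})^n\le e^{-n/(2\kappa)}$.
\end{proof}

\section{Axiomatic Systems}

We now show that these are the only limits, up to the constant in Prop.~\ref{prop:tags}.

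\begin{theorem}\label{thm:rep}
An outcome map $F$ on $n$ variables is refined by an SEM if and only if it is cautious and functional, and then $2n+1$ tags suffice. Moreover, the refinement can be chosen so that each value $f_i(y_{-i})$ is computable in polynomial time from the answers to questions `is $x\in F(\gamma)$?', where $x$ ranges over the $|D_i|$ worlds extending $\pi y_{-i}$.
\end{theorem}

Here and below, ranges are listed explicitly, so that `polynomial' refers to $n$ and the sizes $|D_i|$.

\begin{proof}
Necessity is Prop.~\ref{prop:nec}. For sufficiency, observe that in any SEM the interventions under which a given world is a solution form an interval with respect to $\sqsubseteq$. We use the tags to cut the interventions into suitable intervals (Lem.~\ref{lem:partition}), and then read off the equations. The first step is a standard injection between levels of the Boolean lattice \cite{GK}.

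\begin{lemma}\label{lem:fresh}
To each $H\subseteq\{1,\dots,2n+1\}$ with $|H|\le n$ one can assign, in polynomial time, a tag $e(H)\notin H$ so that $H\mapsto H\cup\{e(H)\}$ is injective.
\end{lemma}
\begin{proof}
Consider the walk that starts at height $0$ and whose $j$th step is $+1$ if $j\in H$ and $-1$ otherwise. It ends below $0$, so there is a step after the last time its maximum is attained. That step goes down. Let $e(H)$ be its index. After this step is reversed, the walk attains a new maximum, one higher than before, and first does so at time $e(H)$. So $H\cup\{e(H)\}$ determines $e(H)$, and hence $H$.
\end{proof}

\begin{lemma}\label{lem:partition}
To each tagged world $y$ one can assign $\mu(y)\sqsubseteq y$ so that, for every tagged $\alpha$, the map $\pi$ is a bijection from $\{y:\mu(y)\sqsubseteq\alpha\sqsubseteq y\}$ onto $F(\pi\alpha)$.
\end{lemma}
\begin{proof}
Fix an untagged world $x$, and let $A_x$ be the set of tagged $\alpha$ with $x\in F(\pi\alpha)$. Write $H(\alpha)$ for the set of tags occurring in $\alpha$. For $\alpha\in A_x$, let $\hat\alpha$ be the world that extends $\alpha$ by giving each free $X_i$ the value $(x_i,e(H(\alpha)))$. Then $\pi\hat\alpha=x$. Call $\beta$ a \emph{child} of $\alpha$ if $\alpha\sqsubseteq\beta\sqsubseteq\hat\alpha$ and $\beta\ne\alpha$. Children lie in $A_x$ because $F$ is cautious.

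If $\beta$ is a child of $\alpha$, then $H(\beta)=H(\alpha)\cup\{e(H(\alpha))\}$, and $\alpha$ results from $\beta$ by deleting the literals with tag $e(H(\alpha))$. By Lem.~\ref{lem:fresh}, each $\beta$ has at most one parent. Parents have smaller domains, so $A_x$ is a forest. Give its roots depth $0$.

Every node either has even depth or is the child of a unique node of even depth, and never both. So the intervals $\{\beta:\alpha\sqsubseteq\beta\sqsubseteq\hat\alpha\}$, for $\alpha$ of even depth, partition $A_x$. Each interval contains exactly one world, namely its top. Since $F(x)=\{x\}$, every $y$ with $\pi y=x$ belongs to $A_x$, and is thus the top of exactly one interval. Let $\mu(y)$ be the bottom of that interval.

Now for any tagged $\alpha$, the number of $y$ with $\pi y=x$ and $\mu(y)\sqsubseteq\alpha\sqsubseteq y$ is one if $\alpha\in A_x$ and zero otherwise. As $x$ was arbitrary, the lemma follows.
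\end{proof}

Because $F$ is functional, for each $y_{-i}$ there is exactly one world $y'$ with $\mu(y')\sqsubseteq y_{-i}\sqsubseteq y'$. Put $f_i(y_{-i})=y'_i$. A world $y$ then satisfies the $i$th equation iff $\mu(y)\sqsubseteq y_{-i}$, that is, iff $i\notin\dom\mu(y)$. So $y$ is a solution under $\alpha$ iff $\mu(y)\sqsubseteq\alpha\sqsubseteq y$. By Lem.~\ref{lem:partition}, these mechanisms refine $F$.

It remains to compute them. To find the parent of $\beta\in A_x$, look for a tag $c\in H(\beta)$ with $e(H(\beta)\setminus\{c\})=c$. If there is one, delete the literals tagged $c$ to obtain $\alpha$, and ask whether $x\in F(\pi\alpha)$. If so, $\alpha$ is the parent. In all other cases $\beta$ is a root. At most $n$ such questions give the depth of a world $y$ in $A_{\pi y}$. Then $\mu(y)$ is $y$ if the depth is even, and the parent of $y$ otherwise. To compute $f_i(y_{-i})$, try each of the $(2n+1)|D_i|$ values of $y_i$, and return the one with $i\notin\dom\mu(y)$.
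\end{proof}

In particular, every ordering model is a uniquely solvable SEM with some values merged. To express Thm.~\ref{thm:rep} axiomatically, take binary ranges. The system $\mathsf{AX}$ of \cite{II18} consists of propositional logic, the rule that infers $[\alpha]\varphi\to[\alpha]\psi$ from $\varphi\to\psi$, and the axioms $[\alpha]\alpha$ and $[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi)$. The system $\mathsf{AX}^{\downarrow}_{\mathrm{det}}$ adds $\langle\alpha\rangle\varphi\leftrightarrow[\alpha]\varphi$ for all $\alpha$. Consider two further schemes:
\begin{align*}
\mathsf{C}.\quad&\langle\alpha\rangle(\beta\wedge\varphi)\to\langle\beta\rangle\varphi &&\text{for }\alpha\sqsubseteq\beta,\\
\mathsf{U}.\quad&\langle\alpha\rangle\varphi\leftrightarrow[\alpha]\varphi &&\text{for }|\dom\alpha|\ge n-1.
\end{align*}

\begin{corollary}
In $\mathcal{L}_n$, the system $\mathsf{AX}+\mathsf{C}+\mathsf{U}$ is sound and complete for the outcome maps refined by SEMs. The system $\mathsf{AX}^{\downarrow}_{\mathrm{det}}+\mathsf{C}$ is sound and complete for those refined by uniquely solvable SEMs.
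\end{corollary}
\begin{proof}
Soundness follows from Prop.~\ref{prop:nec}. Given a maximal consistent set $\Gamma$, put $F(\alpha)=\{x:\langle\alpha\rangle x\in\Gamma\}$. This is an outcome map by the axiom $[\alpha]\alpha$. In $\mathsf{AX}$ the operator $\langle\alpha\rangle$ distributes over finite disjunctions, so $\langle\alpha\rangle\varphi\in\Gamma$ iff some $x\in F(\alpha)$ satisfies $\varphi$. Hence $F$ satisfies $\Gamma$. It is cautious by $\mathsf{C}$. It is functional in the first system and deterministic in the second. Apply Thm.~\ref{thm:rep}.
\end{proof}

\section{Computational Complexity}

We turn to the cost of simulating a uniquely solvable SEM. It is enough to consider the empty intervention, since replacing mechanisms by constants preserves unique solvability. Suppose first that the program can only call the mechanisms.

\begin{theorem}\label{thm:query}
Let $r\ge2$ and $K=r(2n+1)$. Any deterministic program that finds the solution of every uniquely solvable SEM with $n$ variables of range size $K$ makes at least $r^{n-1}$ calls to the mechanisms in the worst case.
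\end{theorem}

For ranges of size $4n+2$ the bound is $2^{n-1}$. For $r=n^c$ it is $(K^n)^{c/(c+1)-o(1)}$, whereas exhaustive search takes at most $nK^n$ calls.

\begin{proof}
We answer according to the refinement of an ordering model with range size $r$, and we choose the ordering as the program runs. Keep a list of untagged worlds, initially empty. Later entries will be more normal than earlier ones, and unlisted worlds more normal than listed ones.

When $f_i(y_{-i})$ is called, append those of the $r$ worlds extending $\pi y_{-i}$ that are not yet listed. For listed $x$, we have $F(\gamma)=x$ iff $x$ extends $\gamma$ and all other worlds extending $\gamma$ precede $x$ in the list. So by Thm.~\ref{thm:rep} the answer to the call is already determined, however the list is later completed.

After fewer than $r^{n-1}$ calls, at least $r\ge2$ worlds are unlisted. Any of them can be made the most normal, so the solution is not determined.
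\end{proof}

A program might do better by inspecting the code of the mechanisms. To classify that problem, we also allow it to answer with evidence that the model is ill-posed.

\begin{definition}
An instance of \textsc{Solve} consists of $n$ and $K$ in unary, together with circuits for mechanisms $f_1,\dots,f_n$ over the common range $\{0,\dots,K-1\}$. The task is to find one of:
\begin{enumerate}[label=(S\arabic*),nosep,leftmargin=3em]
\item a solution under $\top$;
\item an intervention and two distinct solutions under it;
\item an intervention $\alpha$, an index $i\notin\dom\alpha$, and for each value $b$ a solution under $\alpha\wedge(X_i=b)$ that violates the $i$th equation.
\end{enumerate}
\end{definition}

In case (S3), any solution $y$ under $\alpha$ would be a second solution under $\alpha\wedge(X_i=y_i)$. So a uniquely solvable model admits only the answer (S1).

We compare \textsc{Solve} with the problem of finishing a long computation whose intermediate states can be recognized.

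\begin{definition}
An instance of \textsc{Line} consists of circuits $\Valid(t,w)$ and $\Next(t,w)$, defined for \emph{times} $0\le t<2^d$ and \emph{names} $w\in\{0,1\}^k$, and a name $v_0$ such that $(0,v_0)$ is valid. The task is to find one of:
\begin{enumerate}[label=(L\arabic*),nosep,leftmargin=3em]
\item a valid pair $(t,w)$ such that $t=2^d-1$ or $(t+1,\Next(t,w))$ is invalid;
\item two distinct valid pairs with the same time.
\end{enumerate}
The instance is \emph{ideal} if each time $t$ has exactly one valid name $v_t$, and $\Next(t,v_t)=v_{t+1}$ for $t<2^d-1$.
\end{definition}

On ideal instances this is the problem \textsc{Sink-of-Verifiable-Line} (SVL) \cite{BPR}, with the last state repeated to make the length a power of two. In general it is a variant of a defining problem for $\UEOPL$ (`unique end of potential line'), a subclass of $\mathsf{PPAD}\cap\mathsf{PLS}$.

\begin{theorem}\label{thm:main}
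\textsc{Solve} is $\UEOPL$-complete. Its restriction to uniquely solvable models is polynomial-time equivalent to SVL. For each fixed $\delta>0$, both statements remain true when $K\le n^{\delta}$.
\end{theorem}

\begin{proof}
We first confirm that \textsc{Line} is $\UEOPL$-complete (Lem.~\ref{lem:line}) and reduce \textsc{Solve} to it (Lem.~\ref{lem:upper}). The main work is the converse reduction. From an ideal instance we build a deterministic, cautious outcome map whose outcome under $\top$ encodes the last name (Lem.~\ref{lem:cautious}). The definition of this map refers to names that we cannot compute. We show that its outcomes can be checked efficiently all the same (Lem.~\ref{lem:check}), so that Thm.~\ref{thm:rep} applies. Finally we deal with instances that are not ideal.

\begin{lemma}\label{lem:line}
\textsc{Line} is $\UEOPL$-complete.
\end{lemma}
\begin{proof}
The following problem, \textsc{UniqueForwardEOPL}, is $\UEOPL$-complete \cite{FGMS}. We are given circuits $S:\{0,1\}^k\to\{0,1\}^k$ and $V:\{0,1\}^k\to\{0,\dots,2^d-1\}$. Call $w$ a vertex if $S(w)\ne w$. The zero string is a vertex with $V=0$. Call a vertex $w$ terminal if $S(w)$ is not a vertex or $V(S(w))\le V(w)$. The task is to find a terminal vertex, or distinct vertices $w,w'$ with $V(w)=V(w')$ or $V(w)<V(w')<V(S(w))$.

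Given such an instance, declare $(t,w)$ valid if $w$ is a vertex, $V(w)\le t$, and either $w$ is terminal or $t<V(S(w))$. Let $v_0$ be the zero string. Let $\Next(t,w)$ be $w$ if $(t+1,w)$ is valid, and $S(w)$ otherwise. Then $\Next$ preserves validity, and a name valid at the last time is terminal. Two nonterminal names valid at time $t$ satisfy, in some order, $V(w)\le V(w')\le t<V(S(w))$. So every answer translates back.

Conversely, given an instance of \textsc{Line}, take the valid pairs as vertices, with $(0,v_0)$ encoded by the zero string and $V(t,w)=t$. Let $S$ send an (L1) answer to a fixed nonvertex with $V=0$, and any other valid pair to its successor. Terminal vertices give (L1), and the remaining answers give (L2).
\end{proof}

\begin{lemma}\label{lem:upper}
\textsc{Solve} reduces to \textsc{Line}, with uniquely solvable models sent to ideal instances.
\end{lemma}
\begin{proof}
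Regard a word $p$ of length at most $n$ over $\{0,\dots,K-1\}$ as an intervention on the first $|p|$ variables, and call the set of worlds extending it a block. For $0\le N\le K^n$, the first $N$ worlds in lexicographic order decompose uniquely into maximal blocks, of which there are at most $nK$. A \emph{record for $N$} lists, for each of these blocks $p$ in order, a solution under $p$. Fix a unique encoding of records as names. Choose the least $d$ with $2^d>K^n$, and let $(t,w)$ be valid if $w$ is a record for $\min(t,K^n)$. The empty record is $v_0$.

For $t\ge K^n$, let $\Next$ leave the record unchanged. Otherwise it appends the next world, which is a solution under itself, and then repeats the following step. If the last $K$ entries belong to $p0,\dots,p(K-1)$ for some $p$, it replaces them by the first one among them that satisfies equation $|p|+1$. That entry is a solution under $p$. If there is no such entry, $\Next$ returns an invalid name, and the $K$ entries form an answer (S3).

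An answer (L1) thus gives (S1) or (S3), and two records for the same $N$ give (S2). If the model is uniquely solvable, each $N$ has exactly one record and $\Next$ never fails.
\end{proof}

For the converse we need a code. Given $d\ge1$ and $k$, let $m$ be the least power of two with $m\ge2d+2$, and put $\varepsilon=1/(2m^2)$. Let $\Sigma=\{1,\dots,m\}^2$, and call the first component of a symbol its \emph{color}. Let $\mathbb{F}$ be the field whose order $q$ is the least power of two exceeding $16km^2/\varepsilon^4$. Fix a map $\lambda:\mathbb{F}\to\Sigma$ whose fibers have equal size.

We use $n=q^3$ variables with range $\Sigma$, indexed by triples $(a,b,c)\in\mathbb{F}^3$. For a name $w$, let $p_w$ be the polynomial of degree less than $k$ whose coefficients are the bits of $w$, and define a world $z^w$ by
\[
z^w_{(a,b,c)}=\lambda\big(b\,p_w(a)+c\big).
\]
Each color occurs exactly $n/m$ times in $z^w$. The next lemma is a weighted form of the usual list decoding of concatenated codes (cf.\ \cite{STV}).

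\begin{lemma}\label{lem:decode}
Let functions $g_i:\Sigma\to\{0,1\}$ be given for $i\in\mathbb{F}^3$, and let $\bar g_i$ be the mean of $g_i$. In time polynomial in $q$ one can compute a list containing every name $w$ with
\[
\sum_i g_i(z^w_i)\le\sum_i\bar g_i-\varepsilon n.
\]
\end{lemma}
\begin{proof}
For $a,u\in\mathbb{F}$ put
\[
\Delta(a,u)=q^{-2}\sum_{b,c}\big(\bar g_{(a,b,c)}-g_{(a,b,c)}(\lambda(bu+c))\big).
\]
Consider real vectors indexed by $(b,c,\sigma)\in\mathbb{F}^2\times\Sigma$. Let $E_u$ have entries $\mathbf{1}[\lambda(bu+c)=\sigma]-m^{-2}$, and let $G_a$ have entries $g_{(a,b,c)}(\sigma)$. Then $\Delta(a,u)=-q^{-2}\,G_a\cdot E_u$, and
\[
E_u\cdot E_{u'}=\sum_{b,c}\big(\mathbf{1}[\lambda(bu+c)=\lambda(bu'+c)]-m^{-2}\big).
\]
For $u\ne u'$ this vanishes, because $(b,c)\mapsto(bu+c,bu'+c)$ is a bijection. Also $\|E_u\|^2\le q^2$ and $\|G_a\|^2\le q^2m^2$. Bessel's inequality gives $\sum_u\Delta(a,u)^2\le m^2$ for each $a$. So the set $B=\{(a,u):\Delta(a,u)\ge\varepsilon/2\}$ has at most $4qm^2/\varepsilon^2$ elements.

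If $w$ is as in the statement, then $\sum_a\Delta(a,p_w(a))\ge\varepsilon q$. Since $\Delta\le1$, the graph of $p_w$ contains at least $\varepsilon q/2$ points of $B$. By the choice of $q$, this exceeds $\sqrt{k|B|}$. The algorithm of Guruswami and Sudan \cite{GS} lists all polynomials of degree at most $k$ whose graph contains more than $\sqrt{k|B|}$ points of a given set $B\subseteq\mathbb{F}^2$, in deterministic time polynomial in $q$. Keep those with coefficients in $\{0,1\}$ and degree less than $k$.
\end{proof}

Now fix an ideal instance, with names $v_0,\dots,v_{2^d-1}$, and put $\theta_h=2h\varepsilon n$. For an intervention $\alpha$, the \emph{run on $\alpha$} maintains a clock $t$, initially $0$, and a set $U$ of unused variables, initially all of them. It has stages $h=1,\dots,d$. At stage $h$ the \emph{candidate} time is $s=t+2^{d-h}$. For a name $w$ and a color $j$, define the \emph{pool} and its \emph{load} by
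\[
P_j(w)=\{i\in U:z^w_i\text{ has color }j\},\qquad
L_j(w)=\big|\{i\in P_j(w)\cap\dom\alpha:\alpha_i\ne z^w_i\}\big|.
\]
The stage makes one of two decisions.
\begin{enumerate}[label=(\alph*)]
\item If $L_j(v_s)\le\theta_h$ for some $j$, it \emph{accepts} with the least such $j$. Each $i\in P_j(v_s)$ receives the \emph{default value} $z^{v_s}_i$ and is removed from $U$. The clock is set to $s$.
\item Otherwise it \emph{rejects}, and nothing changes.
\end{enumerate}
Variables still unused at the end receive the default value $(1,1)$. Let $F(\alpha)$ be the world that agrees with $\alpha$ on $\dom\alpha$ and takes the default values elsewhere.

Thus the run jumps ahead along the line whenever the intervention leaves room to write down the name at the destination. The thresholds increase with $h$, so longer jumps face stricter tests.

\begin{lemma}\label{lem:cautious}
If $\alpha\sqsubseteq\beta\sqsubseteq F(\alpha)$, then the runs on $\alpha$ and $\beta$ make the same decisions. Hence $F$ is cautious. The run on $F(\top)$ accepts at every stage and ends at time $2^d-1$.
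\end{lemma}
\begin{proof}
Suppose the runs agree before stage $h$. Every load under $\beta$ is at least the corresponding load under $\alpha$, so a pool that exceeds the threshold under $\alpha$ also does so under $\beta$. On a pool accepted under $\alpha$, the additional literals of $\beta$ are default values, so its load is unchanged. The decisions therefore agree at stage $h$. It follows that the default values agree, and $F(\beta)=F(\alpha)$. Under $\top$ all loads are zero, which gives the last claim.
\end{proof}

Call stage $h$ \emph{crowded} for $\alpha$ if $|U\cap\dom\alpha|\ge m\theta_{h+1}$. At a crowded stage we do not need to know the candidate's name in advance.

\begin{lemma}\label{lem:crowded}
Given $h$, $t$, $U$ and $\alpha$ such that the stage is crowded, its decision can be computed in polynomial time using calls to $\Valid$. If it accepts, we also obtain $v_s$. Every stage of the run on a world is crowded.
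\end{lemma}
\begin{proof}
Fix a color $j$. Let $g_i(\sigma)=1$ iff $i\in U\cap\dom\alpha$, the color of $\sigma$ is $j$, and $\sigma\ne\alpha_i$. Then $L_j(w)=\sum_ig_i(z^w_i)$. Since $2(h+1)\le m$, we have $\theta_{h+1}\le m\varepsilon n$, and so
\[
\sum_i\bar g_i\ \ge\ |U\cap\dom\alpha|\,\frac{m-1}{m^2}\ \ge\ \theta_{h+1}-\frac{\theta_{h+1}}{m}\ \ge\ \theta_h+\varepsilon n.
\]
By Lem.~\ref{lem:decode} we can compute a list containing every $w$ with $L_j(w)\le\theta_h$. Do this for every $j$, and call $\Valid(s,w)$ on each listed name. If none is valid, the stage rejects. Otherwise we have found $v_s$ and can compute the decision directly.

Each stage removes at most $n/m$ variables from $U$. So when $\alpha$ is a world,
\[
|U\cap\dom\alpha|\ \ge\ n-dn/m\ \ge\ n/2\ =\ m^2\varepsilon n\ \ge\ m\theta_{h+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:check}
Given $\alpha$ and $x$, one can decide in polynomial time whether $F(\alpha)=x$. The procedure accesses the instance only by calling $\Valid$, and by calling $\Next$ on pairs already known to be valid, with time less than $2^d-1$.
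\end{lemma}
\begin{proof}
Compute the run on $x$ by Lem.~\ref{lem:crowded}. This gives its decisions, its default values, the names at its accepting stages, and the pair $(t_h,U_h)$ with which each stage $h$ begins. It also gives the final time $t^*$ and the name $v_{t^*}$.

If $F(\alpha)=x$, then by Lem.~\ref{lem:cautious} the run on $\alpha$ makes the same decisions. If it does make the same decisions, we know $F(\alpha)$ and can compare it with $x$. So it suffices to test, for every $h$, whether $\alpha$ and $x$ lead to the same decision from $(t_h,U_h)$.

Where $x$ accepts, we know the candidate's name and can compute the decision for $\alpha$ directly. Suppose $x$ rejects somewhere, and let $h^*$ be the last such stage. All later stages accept, and together they advance the clock by $2^{d-h^*}-1$. So the candidate at stage $h^*$ is $t^*+1$, and its name is $\Next(t^*,v_{t^*})$. Compute the decision for $\alpha$ at this stage. If it accepts, answer no.

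Otherwise each of the $m$ disjoint pools has load greater than $\theta_{h^*}$, whence
\[
|U_{h^*}\cap\dom\alpha|>m\theta_{h^*}.
\]
For every $h<h^*$ we have $U_h\supseteq U_{h^*}$ and $\theta_{h+1}\le\theta_{h^*}$. So all the remaining stages at which $x$ rejects are crowded for $\alpha$, and Lem.~\ref{lem:crowded} computes their decisions.
\end{proof}

By Lem.~\ref{lem:cautious} and Thm.~\ref{thm:rep}, $F$ has a uniquely solvable refinement $\M$ with range size $K=m^2(2n+1)$. By Lem.~\ref{lem:check} its mechanisms run in time polynomial in $d$ and $k$, given $\Valid$ and $\Next$. We can therefore write down circuits for them in polynomial time. If $y$ is the solution of $\M$, then $\pi y=F(\top)$, and computing the run on $\pi y$ by Lem.~\ref{lem:crowded} yields $v_{2^d-1}$. Together with Lem.~\ref{lem:upper}, this proves the equivalence with SVL.

Now take an arbitrary instance of \textsc{Line}, and define $\M$ by the same code. Where the code expects a unique valid name in a list, it takes the first. Where it expects a unique suitable value of $y_i$, it takes the first, or a fixed value if there is none. The time bound is unaffected.

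Suppose we are given an answer to \textsc{Solve} for $\M$. Repeat the mechanism evaluations that verify it. If it is an answer $y$ of type (S1), also compute the run on $\pi y$. Log all calls to $\Valid$ and $\Next$, adding the call $\Valid(0,v_0)$ and a validity check on the result of each call to $\Next$. The length of the log is bounded by a fixed polynomial in $d$ and $k$. By padding names with zeros at the outset, we may assume that it is less than $2^k$.

We claim that the log contains an answer to \textsc{Line}. If it does not, then it shows at most one valid name for each time, and every logged successor is valid. For each time with no valid name in the log, choose a name that the log does not test at that time. These names define an ideal instance that agrees with every logged call. Let $\M'$ be its model. The logged computations proceed identically for $\M'$, so our answer is also an answer for $\M'$. As $\M'$ is uniquely solvable, the answer is its solution $y$. But then the logged run on $\pi y$ finds a valid name at time $2^d-1$. This is an answer (L1), a contradiction. So \textsc{Line} reduces to \textsc{Solve}.

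Finally, to achieve $K\le n^\delta$, add polynomially many variables that have constant mechanisms and that no other mechanism reads. This preserves unique solvability, and the arguments above apply after discarding the new variables from $y$.
\end{proof}

The question of efficient simulation now has an exact answer.

\begin{corollary}\label{cor:sim}
The following are equivalent.
\begin{enumerate}[nosep]
\item Some program, given the description of any uniquely solvable SEM in its workspace, halts in polynomial time under every intervention on $X_1,\dots,X_n$ and satisfies the same conditionals as that SEM.
\item SVL can be solved in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
Given (1), run the program under $\top$ and apply Thm.~\ref{thm:main}. Given (2), let the program discover the intervention by trying to change each variable. It then replaces the corresponding mechanisms by constants, solves the model by Lem.~\ref{lem:upper}, and writes the solution.
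\end{proof}

SVL is hard, even on average, if there exist subexponentially secure indistinguishability obfuscation and subexponentially secure injective one-way functions \cite{BPR}. Under those assumptions both statements are false. The reduction also gives an unconditional counterpart of Thm.~\ref{thm:query} for probabilistic programs.

\begin{corollary}
A randomized program that solves uniquely solvable SEMs with $K\le n$, with success probability at least $1/2$, must call the mechanisms $2^{n^{\Omega(1)}}$ times in the worst case.
\end{corollary}
\begin{proof}
Take $k=d+2$, choose $v_1,\dots,v_{2^d-1}$ independently and uniformly, and let $\Next$ return the zero string on invalid pairs. Consider a modified oracle with a frontier $\tau$, initially $0$. It answers truthfully for times at most $\tau$, treats all later pairs as invalid, and increases $\tau$ when $\Next(\tau,v_\tau)$ is called. At each moment its past answers are independent of the names beyond the frontier.

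Suppose an algorithm makes at most $2^d-2$ calls to this oracle. The probability that a call, or its guess for $v_{2^d-1}$, hits a valid pair beyond the frontier is at most $2^d2^{-k}=1/4$. If this does not happen, the algorithm behaves in the same way with the true oracle, and its guess is wrong.

In the proof of Thm.~\ref{thm:main}, each mechanism evaluation and the final decoding take $d^{O(1)}$ calls, and $n=d^{O(1)}$. So success probability $1/2$ requires $2^d/d^{O(1)}$ evaluations.
\end{proof}

\section{Conclusion and Future Work}

Once values may be merged, the logical differences among the three accounts of conditionals largely disappear. Reversibility depends on the level of description, and Cautious Monotonicity alone determines whether a deterministic, halting simulation can be explained by equations. A computational difference remains. A uniquely solvable system of polynomial size can hold the result of an exponentially long verifiable simulation, and such a simulation is always enough to solve it. Well-posedness under every intervention therefore gives no general method for computing counterfactuals efficiently, unless SVL is easy.

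Several questions remain. Our hard models have ranges that grow with $n$, and Prop.~\ref{prop:tags} shows that Thm.~\ref{thm:rep} cannot avoid this. We have not determined the complexity of \textsc{Solve} for any fixed range size $K\ge2$. For $K=2$ this is the question of whether unique sink orientations are $\UEOPL$-hard, raised in \cite{FGMS}. Our mechanisms also read all the other variables, and it would be valuable to know what happens when each has only a few parents. Finally, we do not know whether the nearly exhaustive bound of Thm.~\ref{thm:query} holds for randomized programs.

\end{document}
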